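\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\cp}{\operatorname{cp}}
\def\la{\langle}\def\ra{\rangle}
\def\irr#1{{\rm Irr}(#1)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\fitt#1{{\bf F}(#1)}
\def\z#1{{\bf Z}(#1)}
\def\nor{\trianglelefteq}
\def\V#1{{\rm V}(#1)}
\def\N#1{{\rm N}(#1)}
\def\Pv#1{{\rm P}_{\rm v}(#1)}
\def\ov#1{\overline{#1}}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{hy}[lem]{Setting}

\title{Finite groups with a positive proportion of non-vanishing elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the index of the Fitting subgroup of an arbitrary finite group $G$ is bounded in terms of the proportion of its non-vanishing elements, and that $G$ has an abelian normal subgroup whose index is bounded in terms of this proportion and the derived length of $\fitt G$. We also show that the proportions of vanishing elements in finite groups have uncountably many accumulation points.
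\end{abstract}

\textbf{2020 MR Subject Classification}\,\, 20C15, 20P05.

\section{Introduction}

An element of a finite group $G$ is \emph{vanishing} if some irreducible character of $G$ takes the value $0$ on it, and \emph{non-vanishing} otherwise. We write $\V G$ and $\N G$ for these two sets, and
$$\Pv G=\frac{|\V G|}{|G|}.$$
Y. Zeng, D. Yang and S. Dolfi~\cite{ZYD} single out two problems about this invariant: to find out what its value says about the group, and to describe its range.

Several answers are known below a fixed threshold. L. Morotti and H. Tong-Viet~\cite{MTV} proved that $\Pv G\geq\frac12$ if $G$ is nonabelian, and A. Moret\'o and P.H. Tiep~\cite{MT} proved that $\Pv G\geq \Pv{A_7}=\frac{1067}{1260}$ if $G$ is nonsolvable. By~\cite{ZYD}, if $\Pv G<\Pv{A_7}$ then $\N G$ is an abelian normal subgroup of index at most $6$, so that only six values occur. These groups are classified in~\cite{YZD}.

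For solvable groups there is also a result without a threshold. The conjecture of I.M. Isaacs, G. Navarro and T. Wolf~\cite{INW} that $\N G\subseteq\fitt G$ has recently been proved by Q. Yan and J. Zhang~\cite{YZ} and by D. Rossi~\cite{R}, and it gives $[G:\fitt G]\leq 1/(1-\Pv G)$. For arbitrary groups the inclusion is known for elements of order coprime to $6$ (see~\cite{DNPST}), but it is false in general: $A_7$ has $386$ non-vanishing elements. Our main result is that the index of the Fitting subgroup is nevertheless always under control.

\begin{thmA}
For every $\varepsilon>0$ there is an integer $n(\varepsilon)$ such that every finite group $G$ with $\Pv G\leq 1-\varepsilon$ satisfies $[G:\fitt G]\leq n(\varepsilon)$.
\end{thmA}

In other words, $\Pv G\to1$ as $[G:\fitt G]\to\infty$. This is the analogue for $\Pv G$ of a property of the commuting probability (see~\cite{N} and~\cite{GR}). The proof depends on the classification of finite simple groups, but not on~\cite{MT}, \cite{R} or~\cite{YZ}.

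The second theorem passes from nilpotent to abelian subgroups. As usual, $b(G)$ is the largest irreducible character degree of $G$.

\begin{thmB}
Let $G$ be a finite group with $\Pv G\leq 1-\varepsilon$, where $\varepsilon>0$, and let $d$ be the derived length of $\fitt G$. Then
$$b(G)\leq\left(\frac{[G:\fitt G]}{\varepsilon^2}\right)^{2^d},$$
and $G$ has an abelian normal subgroup of index bounded in terms of $\varepsilon$ and $d$.
\end{thmB}

For solvable groups, this and~\cite{R,YZ} give $b(G)\leq\varepsilon^{-3\cdot 2^d}$. We expect that the dependence on $d$ can be removed from Theorem~B, but we have not been able to prove it.

We turn to the range of ${\rm P}_{\rm v}$. Two very different models are available. The proportions of zeros in character tables are dense in $[0,1]$, by a theorem of A. Miller~\cite{M}. On the other hand, S. Eberhard~\cite{E} proved that all accumulation points of the set of commuting probabilities are rational, and T. Browning~\cite{B} proved that this set is closed once $0$ is added. The result of~\cite{ZYD} and Theorems~A and~B may suggest that ${\rm P}_{\rm v}$ follows the second model. It does not, even for metabelian groups.

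\begin{thmC}
Let $0=f_0<f_1<f_2<\cdots$ be integers whose differences $f_{i+1}-f_i$ are nondecreasing. For every $n\geq0$ there is a metabelian group $G_n$, with an abelian normal subgroup of index $6$, such that
$$\Pv{G_n}=\frac{23}{24}-\frac1{16}\sum_{i=0}^n4^{-f_i}.$$
Consequently, for every $\eta>0$, the set of accumulation points of the values of ${\rm P}_{\rm v}$ contains a Cantor subset of $[\frac78,\frac78+\eta]$, and hence uncountably many transcendental numbers.
\end{thmC}

We do not know whether the values of ${\rm P}_{\rm v}$ are dense in some interval.

Section 2 contains some counting lemmas and the results that we quote. In Section 3 we treat separately abelian extensions, groups with trivial solvable radical, and one step of the Fitting series, and we construct the groups needed for Theorem~C. The three theorems are proved in Section 4.

All groups are finite, and our reference for character theory is~\cite{I}. To say that a quantity is \emph{$\varepsilon$-bounded} means that it is bounded above by a function of $\varepsilon$ alone.

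\section{Preliminaries}

We put $\nu(G)=|\N G|/|G|=1-\Pv G$. For $M\nor G$, let $k_G(M)$ be the number of conjugacy classes of $G$ contained in $M$. By Brauer's permutation lemma, this is also the number of $G$-orbits on $\irr M$. We write $k(G)=k_G(G)$ and $\cp(G)=k(G)/|G|$.

Two standard facts will be used without comment. First, by inflation, the image of a non-vanishing element in a factor group is non-vanishing; so $\nu(G/M)\geq\nu(G)$. Second, if $\psi\in\irr M$, then the irreducible characters of $G$ lying over $\psi$ are induced from the inertia subgroup $I_G(\psi)$; so every element of $\N G$ has a conjugate in $I_G(\psi)$.

The first lemma is a form of Burnside's averaging argument. Divisibility of character values is used in a similar way by M. Larsen and A. Miller in~\cite{LM}.

\begin{lem}\label{avg}
Let $\chi\in\irr G$. For each $x\in\N G$, let $w(x)$ be a positive rational number, depending only on $\la x\ra$, such that $\chi(x)/w(x)$ is an algebraic integer. Then $\sum_{x\in\N G}w(x)^2\leq|G|$.
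\end{lem}
\begin{proof}
Let $x\in\N G$ and let $Y$ be the set of generators of $\la x\ra$. The values of a character on $Y$ are the images of its value at $x$ under the Galois group of the $o(x)$-th cyclotomic field. Hence $Y\subseteq\N G$, and $\prod_{y\in Y}|\chi(y)/w(y)|^2$ is a positive integer. The inequality of the arithmetic and geometric means gives $\sum_{y\in Y}|\chi(y)|^2\geq|Y|w(x)^2$. Now add over the sets $Y$ and use $\sum_{g\in G}|\chi(g)|^2=|G|$.
\end{proof}

In the next two lemmas we consider $J=\la x\ra M$, where $x\in G$ and $M\nor G$. Note that $[J:\cent Jx]=[M:\cent Mx]$ and that
\begin{equation}\label{ext}
\text{if $\varphi\in\irr J$ and $\varphi(x)\neq0$, then $\varphi_M$ is irreducible.}
\end{equation}
Indeed, $J/M$ is cyclic, so either $\varphi_M$ is irreducible or $\varphi$ is induced from a proper normal subgroup of $J$ containing $M$, and such a subgroup does not contain $x$.

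\begin{lem}\label{cent}
If $M\nor G$ and $x\in\N G$, then $|\cent Mx|\geq k_G(M)$. In particular, $|x^G|\leq1/\cp(G)$.
\end{lem}
\begin{proof}
Let $J=\la x\ra M$, $n=[J:M]$ and $\mathcal S=\{\varphi\in\irr J\mid\varphi(x)\neq0\}$. Given a $G$-orbit on $\irr M$, choose $\chi\in\irr G$ lying over it. As $\chi(x)\neq0$, some constituent $\varphi$ of $\chi_J$ belongs to $\mathcal S$. By~(\ref{ext}), $\varphi$ extends a member of the orbit, and all the $n$ extensions of this member belong to $\mathcal S$. So $|\mathcal S|\geq n\,k_G(M)$.

The set $\mathcal S$ is invariant under Galois conjugation, so $\prod_{\varphi\in\mathcal S}|\varphi(x)|^2$ is a positive integer. Therefore
$$n|\cent Mx|=|\cent Jx|=\sum_{\varphi\in\mathcal S}|\varphi(x)|^2\geq|\mathcal S|\geq n\,k_G(M).$$
The last assertion is the case $M=G$.
\end{proof}

Characters of defect zero are the usual source of vanishing elements inside a normal subgroup (see for instance~\cite{DNPST,MTV}). The following lemma gives information on all its cosets.

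\begin{lem}\label{defect}
Let $p$ be a prime and assume that $M\nor G$ has an irreducible character $\psi$ of $p$-defect zero. Then
$$\sum_{x\in\N G}|\cent Mx|_p^2\leq|G|.$$
\end{lem}
\begin{proof}
Choose $\chi\in\irr G$ lying over $\psi$, and let $x\in\N G$ and $J=\la x\ra M$. If $\varphi$ is an irreducible constituent of $\chi_J$ with $\varphi(x)\neq0$, then $\varphi(1)=\psi(1)$ by~(\ref{ext}). Thus
$$\frac{\varphi(x)[J:\cent Jx]}{\varphi(1)}=\frac{|M|}{\psi(1)}\cdot\frac{\varphi(x)}{|\cent Mx|}$$
is an algebraic integer. Since $|M|/\psi(1)$ is an integer coprime to $p$, it follows that $\varphi(x)/|\cent Mx|_p$ is an algebraic integer. Hence so is $\chi(x)/|\cent Mx|_p$, and Lemma~\ref{avg} applies.
\end{proof}

\begin{lem}\label{fix}
Let $I\leq G$ contain a conjugate of every element of $\N G$. Let $L\leq M$ be normal subgroups of $G$ and write $\ov G=G/L$. Then
$$\nu(G)\,k_{\ov G}(\ov M)\leq|\ov I\cap\ov M|.$$
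\end{lem}
\begin{proof}
Let $\pi$ be the permutation character of $G$ on the right cosets of $\ov I$ in $\ov G$. An element $x\in I\cap\N G$ fixes the coset $\ov I\ov c$ for every $\ov c\in\cent{\ov M}{\ov x}$. So Lemma~\ref{cent}, applied in $\ov G$, yields
$$\pi(x)\geq\frac{|\cent{\ov M}{\ov x}|}{|\ov I\cap\ov M|}\geq\frac{k_{\ov G}(\ov M)}{|\ov I\cap\ov M|}.$$
The last quantity is therefore a lower bound for $\pi$ on all of $\N G$, while the average of $\pi$ over $G$ is $1$.
\end{proof}

We now state the results that we need from the literature. Here ${\bf F}_i(G)$ is the $i$-th term of the ascending Fitting series, and modules may have mixed characteristic.

\begin{thm}\label{solv}
Let $G$ be a solvable group.
\begin{description}
\item[(1)] $\irr{\fitt G/\Phi(G)}$ is a faithful completely reducible $G/\fitt G$-module.
\item[(2)] If $V$ is a faithful completely reducible $G$-module, then $\cent Gv\leq{\bf F}_9(G)$ for some $v\in V$.
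\end{description}
\end{thm}
\begin{proof}
Part (1) is the dual form of Gasch\"utz's theorem~\cite[Theorem 1.12]{MaW}. Part (2) is due to A. Moret\'o and T. Wolf~\cite[Theorem E]{MW}, who also applied it to non-vanishing elements of solvable groups.
\end{proof}

\begin{thm}\label{simple}
Let $S$ be a nonabelian simple group.
\begin{description}
\item[(1)] $S$ has an irreducible character of $p$-defect zero for every prime $p\geq5$.
\item[(2)] If $S$ has no such character for $p=2$ or for $p=3$, then $S$ is $A_n$ with $n\geq7$, or one of $M_{12}$, $M_{22}$, $M_{24}$, $J_2$, $HS$, $Suz$, $Ru$, $Co_1$, $Co_3$, $B$. For these groups $[\Aut(S):\Inn(S)]\leq2$, and each coset of $\Inn(S)$ in $\Aut(S)$ contains an element of order divisible by $5$ or by $7$.
\item[(3)] The number of orbits of $\Aut(S)$ on $S$ tends to infinity with $|S|$.
\end{description}
\end{thm}
\begin{proof}
Part (1) and the list in (2) are~\cite[Corollary 2]{GO}. The last assertion of (2) is clear for $A_n$, and for the sporadic groups it can be read from~\cite{Atlas}. For (3), see~\cite[Section 4]{P}.
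\end{proof}

\begin{thm}[\mbox{\cite[Theorem 12.23]{I}}]\label{ip}
Every group $G$ has an abelian subgroup of index at most $(b(G)!)^2$, and hence an abelian normal subgroup of index bounded in terms of $b(G)$.
\end{thm}

\section{Auxiliary results}

We begin with two inequalities that relate $\nu(G)$ to the commuting probability.

\begin{lem}\label{deg}
For every group $G$, we have $\nu(G)\,b(G)^2\cp(G)^2\leq1$.
\end{lem}
\begin{proof}
Let $\chi\in\irr G$ have degree $b(G)$. Lemma~\ref{avg} applies with $w(x)=\chi(1)/|x^G|$, and $w(x)\geq b(G)\cp(G)$ for $x\in\N G$ by Lemma~\ref{cent}.
\end{proof}

The proof of the next result uses one half of P.X. Gallagher's count~\cite{G} of the characters lying over an invariant character. We include the short argument.

\begin{pro}\label{double}
If $A$ is an abelian normal subgroup of $G$, then
$$\cp(G)\geq\nu(G)^2\cp(G/A)^2.$$
\end{pro}
\begin{proof}
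Write $\ov G=G/A$ and $\nu=\nu(G)$. The image of $\N G$ in $\ov G$ has at least $\nu|\ov G|$ elements. By Lemma~\ref{cent}, it is a union of conjugacy classes of size at most $|\ov G|/k(\ov G)$. So it contains at least $\nu k(\ov G)$ classes.

Let $\lambda\in\irr A$, $I=I_G(\lambda)$ and $\varphi\in\irr{I\mid\lambda}$. As $\varphi^G$ is irreducible, every element of $\N G$ has a conjugate $g\in I$ with $\varphi(g)\neq0$. Hence there are at least $\nu k(\ov G)$ classes of $I/A$ on whose preimage $\varphi$ is not identically zero. Multiplying $\varphi$ by the characteristic functions of these preimages, we get linearly independent class functions of $I$. They are combinations of products $\varphi\mu$ with $\mu\in\irr{I/A}$, so they lie in the span of $\irr{I\mid\lambda}$. Using the Clifford correspondence, we obtain
$$[I:A]=\lambda^I(1)\geq|\irr{I\mid\lambda}|=|\irr{G\mid\lambda}|\geq\nu k(\ov G).$$
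Therefore
$$k(G)=\sum_{\lambda\in\irr A}\frac{|\irr{G\mid\lambda}|\,[I_G(\lambda):A]}{|\ov G|}\geq|A|\,\frac{\nu^2k(\ov G)^2}{|\ov G|},$$
and we divide by $|G|$.
\end{proof}

Next, we prove Theorem~A for groups without solvable normal subgroups.

\begin{pro}\label{ss}
If $G$ has trivial solvable radical and $\nu(G)\geq\varepsilon$, then $|G|$ is $\varepsilon$-bounded.
\end{pro}
\begin{proof}
Let $M$ be the socle of $G$. It is a direct product of nonabelian simple groups and $\cent GM=1$, so it is enough to bound $|M|$. The number $k_G(M)$ exceeds the number of simple factors of $M$, because conjugate elements have the same number of nontrivial coordinates. It is also at least the number of $\Aut(S)$-orbits on $S$, for each simple factor $S$. By part (3) of Theorem~\ref{simple} and Lemma~\ref{cent}, it therefore suffices to find one element $x\in\N G$ such that $|\cent Mx|$ is $\varepsilon$-bounded.

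Write $M=M_1\times M_2$, where $M_1$ is the product of the simple factors that have a character of $p$-defect zero for every prime $p$, and $M_2$ is the product of the others. Both subgroups are normal in $G$. Lemma~\ref{defect} applies to $M_1$ for all primes $p$, and to $M_2$ for all primes $p\geq5$.

Let $t=\lceil8/\varepsilon\rceil$. For each of these pairs $(M_j,p)$, Lemma~\ref{defect} shows that at most $|G|/\max\{t,p\}^2$ elements $x\in\N G$ satisfy $|\cent{M_j}x|_p>t$. Since
$$\sum_p\frac1{\max\{t,p\}^2}\leq\frac t{t^2}+\sum_{m>t}\frac1{m^2}\leq\frac2t,$$
at most $4|G|/t\leq\varepsilon|G|/2$ elements of $\N G$ satisfy one of these inequalities. Let $X$ be the set of the remaining elements of $\N G$. Then $|X|\geq\varepsilon|G|/2$ and, for $x\in X$, both $|\cent{M_1}x|$ and the $\{2,3\}'$-part of $|\cent{M_2}x|$ divide $t!$.

Choose a coset $yM_2$ with $|X\cap yM_2|\geq\varepsilon|M_2|/2$. Let $S_1,\ldots,S_r$ be representatives of the $\la y\ra$-orbits on the simple factors of $M_2$, and let $n_i$ be the length of the orbit of $S_i$. For $x\in yM_2$, let $x_i$ be the automorphism of $S_i$ induced by $x^{n_i}$. Then
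\begin{equation}\label{prod}
\cent{M_2}x\cong\cent{S_1}{x_1}\times\cdots\times\cent{S_r}{x_r}.
\end{equation}
If $x=ym$, then $x_i$ is a fixed automorphism times the inner automorphism given by a product of conjugates of the coordinates of $m$ in the $i$-th orbit, each of which occurs once. Hence, when $x$ is chosen uniformly at random in $yM_2$, the $x_i$ are independent and each of them is uniformly distributed on a coset of $\Inn(S_i)$.

Let $o_i$ be the $\{2,3\}'$-part of the order of $x_i$. As $[\Aut(S_i):\Inn(S_i)]\leq2$, the number $o_i$ divides $|\cent{S_i}{x_i}|$. So, by~(\ref{prod}),
\begin{equation}\label{event}
\text{$o_1o_2\cdots o_r$ divides $t!$ with probability at least $\varepsilon/2$.}
\end{equation}

Let $q$ be the least prime larger than $t$. The proportion of permutations of degree $n$ whose order is coprime to $q$ is $\prod_{1\leq j\leq n/q}(1-\frac1{jq})$ (see~\cite{ET}), which tends to $0$ as $n\to\infty$. In either coset of $A_n$ the proportion is at most twice as large. Thus, if $S_i\cong A_n$, then~(\ref{event}) implies that $n$ is $\varepsilon$-bounded. By part (2) of Theorem~\ref{simple}, there is an $\varepsilon$-bounded number $s$ such that $|S_i|\leq s$ for all $i$, and each of the independent events $o_i\geq5$ has probability at least $1/s$. By~(\ref{event}), with probability at least $\varepsilon/2$ no more than $\log_5t!$ of these events occur. It follows that $r$ is $\varepsilon$-bounded.

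For $x\in X\cap yM_2$ we now have $|\cent Mx|=|\cent{M_1}x||\cent{M_2}x|\leq t!\,s^r$, which completes the proof.
\end{proof}

The following two results allow us to move one step down the Fitting series.

\begin{lem}\label{ab}
Let $H=G/\fitt G$. Then $k_H(A)\leq1/\nu(G)$ for every abelian normal subgroup $A$ of $H$.
\end{lem}
\begin{proof}
Let $F=\fitt G$ and write $A=M/F$. Then $M$ is solvable and $\fitt M=F$. By part (1) of Theorem~\ref{solv}, $V=\irr{F/\Phi(M)}$ is a faithful completely reducible $A$-module. As $A$ is abelian, the stabilizer of a nontrivial element of an irreducible $A$-module is the kernel of that module. Decompose $V$ into irreducible summands and choose $\lambda\in V$ with all its components nontrivial. Then $I_G(\lambda)\cap M=F$, and the claim follows from Lemma~\ref{fix}, with $I=I_G(\lambda)$ and $L=F$.
\end{proof}

\begin{pro}\label{step}
If $\nu(G)\geq\varepsilon$ and $[G:{\bf F}_2(G)]\leq n$, then $[G:\fitt G]$ is bounded in terms of $\varepsilon$ and $n$.
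\end{pro}
\begin{proof}
In this proof, ``bounded'' means bounded in terms of $\varepsilon$ and $n$. Let $H=G/\fitt G$ and $K=\fitt H$, so that $[H:K]\leq n$.

Let $A$ be any abelian normal subgroup of $H$. By Lemma~\ref{ab}, an $H$-chief series of $A$ has at most $1/\varepsilon$ factors, and $H$ has at most $1/\varepsilon$ orbits on each of them. These orbits have length at most $n$, because $K$ centralizes every chief factor of $H$. Hence
\begin{equation}\label{abbound}
|A|\leq(n/\varepsilon)^{1/\varepsilon}.
\end{equation}

Now choose $A$ maximal among the abelian normal subgroups of $H$, and let $C=\cent KA$. By~(\ref{abbound}), $[H:C]$ is bounded. The maximality of $A$ implies that $A$ contains every abelian subgroup of $C$ which is normal in $H$. In particular, $A=\z C$. If $C$ had nilpotency class $c\geq3$, then $\gamma_{c-1}(C)$ would be abelian and hence central in $C$, a contradiction. So $C'\leq A$, and
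$$\cp(H)\geq\frac{k(C)}{[H:C]\,|H|}\geq\frac{[C:C']}{[H:C]\,|H|}\geq\frac1{|A|\,[H:C]^2}.$$
Since $\nu(H)\geq\varepsilon$, Lemma~\ref{deg} shows that $b(H)$ is bounded. By Theorem~\ref{ip}, $H$ has an abelian normal subgroup of bounded index. This subgroup has bounded order by~(\ref{abbound}), and we are done.
\end{proof}

The rest of the section prepares the proof of Theorem~C. We start from the configuration studied in~\cite[Lemma 3.9]{ZYD} (the modules of type (T2) in~\cite{YZD}), where an element is non-vanishing because one of its powers is suitably related to a commutator. We make the commutator and the power depend on independent parts of the element.

Let $W=\mathbb Z[\omega]$, where $\omega$ is a primitive cube root of unity, and recall that $W/2W$ is a field with $4$ elements. In a $W$-module of $2$-power order, written additively, an element $a$ of order $2^{k+1}$ generates a submodule $Wa\cong W/2^{k+1}W$. This is the direct sum of the cyclic groups generated by $a$ and $\omega a$, and $2^kWa$ is its only minimal submodule.

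\begin{hy}\label{hyp}
Let $B$ be a $W$-module of $2$-power order and let $s\in B$ have order $2$. Let $Wc$ and $Wt$ be copies of $W/4W$, and put
$$A=(Wc\oplus Wt\oplus B)/W(2t-s).$$
We identify $Wc$, $Wt$ and $B$ with their images in $A$; so $A=Wc\oplus(Wt+B)$, $2t=s$ and $Wt\cap B=Ws$. Let $\delta$ be the $W$-endomorphism of $A$ with $\delta(c)=t$, $\delta(t)=2t$ and $\delta(B)=0$. As $\delta^2=2\delta$ and $4\delta=0$, the map $y=1+\delta$ is an automorphism of order $2$. Let $H=\la\omega\ra\times\la y\ra\cong C_6$ and $G=A\rtimes H$.
\end{hy}

\begin{lem}\label{crit}
Assume Setting~\ref{hyp}. Then $\N G\subseteq A$. An element $a=\gamma c+\tau t+b$, with $\gamma,\tau\in W$ and $b\in B$, is non-vanishing if and only if one of the following holds:
\begin{description}
\item[(1)] $\gamma\in2W$;
\item[(2)] $\gamma\notin2W$ and $2^kb\in\{\omega\gamma s,\omega^2\gamma s\}$ for some $k\geq2$.
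\end{description}
\end{lem}
\begin{proof}
A character of $A$ that is nontrivial on $Wt=\delta(A)$ is fixed neither by $y$ nor by $\omega$. So its inertia subgroup is $A$, and $\N G\subseteq A$.

By Clifford's theorem, $a$ is vanishing if and only if $\lambda^G(a)=0$ for some $\lambda\in\irr A$ (see~\cite[Lemma 2.6]{ZYD}). Let $u=\delta(a)=(\gamma+2\tau)t$, and note that $2u=\gamma s$ and $4a=4b$. Writing $\alpha_j=\lambda(\omega^ja)$ and $\beta_j=\lambda(\omega^ju)$, with indices taken modulo $3$, we have
$$\lambda^G(a)=\sum_{j=0}^2\alpha_j(1+\beta_j),\qquad\alpha_0\alpha_1\alpha_2=\beta_0\beta_1\beta_2=1,\qquad\beta_j^4=1.$$
If all the $\beta_j$ are $\pm1$, then one or three of them are equal to $1$. In this case $\lambda^G(a)\neq0$, because a sum of an odd number of roots of unity of $2$-power order is never zero. In particular, (1) implies that $a\in\N G$.

From now on, let $\gamma\notin2W$, so that $Wu=Wt$. Observe that
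\begin{equation}\label{zero}
\text{$\lambda^G(a)=0$ whenever $\beta_0=\beta_1=\sqrt{-1}$ and $\alpha_1=-\alpha_0$.}
\end{equation}
If $r\in W$ and $ra\in Wt$, then $r\gamma c=0$. Hence $r\in4W$ and $ra=rb\in Wt\cap B$. Thus $Wa\cap Wu=4Wb\cap Ws$.

If this intersection is trivial, then (2) fails. We can prescribe $\lambda$ independently on $Wa$ and on $Wu$, so $a$ is vanishing by~(\ref{zero}).

Otherwise $Wa\cap Wu=Ws$, the elements $a$ and $b$ have order $2^{k+1}$ for some $k\geq2$, and $2^ka=2^kb=\omega^l\gamma s=2\omega^lu$ for a unique $l\in\{0,1,2\}$. Condition (2) says that $l\neq0$. Characters of $Wa$ and of $Wu$ have a common extension to $A$ exactly when they agree on $Ws$, that is, when
\begin{equation}\label{glue}
\alpha_j^{2^k}=\beta_{j+l}^2\quad\text{for all }j.
\end{equation}

If $l=0$, we may take for $\alpha_0$ a primitive $2^{k+1}$-th root of unity, $\alpha_1=-\alpha_0$ and $\beta_0=\beta_1=\sqrt{-1}$. Then~(\ref{glue}) holds, and $a$ is vanishing by~(\ref{zero}).

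Finally, let $l\neq0$ and assume that $\lambda^G(a)=0$. The $\beta_j$ are not all $\pm1$, so exactly two of them have order $4$. After a cyclic shift of the indices, these are $\beta_0$ and $\beta_1$. By~(\ref{glue}), there is a unique $j$ with $\alpha_j^{2^k}=1$, and $j\in\{0,1\}$ because $l\neq0$. The other two numbers $\alpha_i$ have order $2^{k+1}$. The nontrivial automorphism of the $2^{k+1}$-th cyclotomic field over the $2^k$-th one changes their signs. It fixes $\alpha_j$ and, as $k\geq2$, all the $\beta_i$. Adding the equation $\lambda^G(a)=0$ to its image under this automorphism gives $2\alpha_j(1+\beta_j)=0$, which is false since $\beta_j$ has order $4$. Hence $a\in\N G$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem A]
Let $\nu(G)\geq\varepsilon$, and let $R$ be the solvable radical of $G$. By Proposition~\ref{ss}, applied to $G/R$, the index $m=[G:R]$ is $\varepsilon$-bounded. Write $F_i={\bf F}_i(G)={\bf F}_i(R)$, with $F_0=1$.

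By Theorem~\ref{solv}, applied to the action of $R/F_1$ on $\irr{F_1/\Phi(R)}$, there is a character $\lambda\in\irr{F_1}$ whose inertia subgroup $I=I_G(\lambda)$ satisfies $I\cap R\leq F_{10}$. Hence $|IF_{10}/F_{10}|\leq m$. Lemma~\ref{fix}, with $L=F_{10}$ and $M=G$, yields
$$k(G/F_{10})\leq m/\varepsilon.$$
By Landau's classical theorem, only finitely many groups have a given number of conjugacy classes. So $[G:F_{10}]$ is $\varepsilon$-bounded.

Assume that $0\leq i\leq8$ and that $[G:F_{i+2}]$ is $\varepsilon$-bounded. Since $\nu(G/F_i)\geq\varepsilon$, Proposition~\ref{step} applied to $G/F_i$ shows that $[G:F_{i+1}]$ is $\varepsilon$-bounded. Taking $i=8,7,\ldots,0$ in turn, we conclude that $[G:\fitt G]$ is $\varepsilon$-bounded.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $F=\fitt G$, with derived series $F=F^{(0)}\geq\cdots\geq F^{(d)}=1$, and put $c_i=\varepsilon^2\cp(G/F^{(i)})$. Proposition~\ref{double}, applied to the abelian normal subgroup $F^{(i)}/F^{(i+1)}$ of $G/F^{(i+1)}$, gives $c_{i+1}\geq c_i^2$. As $c_0\geq\varepsilon^2/[G:F]$, Lemma~\ref{deg} yields
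$$b(G)\leq\frac1{\varepsilon^{1/2}\cp(G)}\leq\frac1{c_d}\leq\left(\frac{[G:F]}{\varepsilon^2}\right)^{2^d}.$$
The second assertion now follows from Theorem~A and Theorem~\ref{ip}.
\end{proof}

\begin{proof}[Proof of Theorem C]
Assume first Setting~\ref{hyp} with arbitrary $B$ and $s$, and let $\rho$ be the proportion of the elements $b\in B$ such that $s\in4Wb$. If $\gamma,\tau\in W/4W$ and $b\in B$ are chosen uniformly and independently, then $\gamma c+\tau t+b$ is uniformly distributed on $A$. Condition (1) of Lemma~\ref{crit} has probability $\frac14$. Condition (2) requires that $s\in4Wb$, and for each such $b$ it holds for exactly two of the four residues of $\gamma$ modulo $2W$. Hence
\begin{equation}\label{value}
\Pv G=1-\frac16\left(\frac14+\frac\rho2\right)=\frac{23}{24}-\frac\rho{12}.
\end{equation}

Now put $f_{-1}=-1$ and $m_i=f_i-2f_{i-1}+f_{i-2}$ for $i\geq1$. By assumption $m_i\geq0$, and induction on $v$ shows that
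\begin{equation}\label{conv}
v+\sum_{i=1}^vm_i(v+1-i)=f_v\quad\text{for all }v\geq0.
\end{equation}
Let $e=n+3$, let
$$B=W/2^eW\;\oplus\;\bigoplus_{i=1}^n\,(W/2^{e-i}W)^{m_i},$$
and let $s$ be the element $2^{e-1}$ of the first summand. Let $G_n$ be the resulting group, which is metabelian and has an abelian normal subgroup of index $6$.

We have $s\in4Wb$ if and only if the first coordinate of $b$ has order $2^{e-v}$ for some $0\leq v\leq n$, while all the other coordinates have smaller order. The first coordinate has order $2^{e-v}$ with probability $\frac34\cdot4^{-v}$. A coordinate in $W/2^{e-i}W$ has order less than $2^{e-v}$ with probability $4^{-(v+1-i)}$ if $i\leq v$, and with probability $1$ otherwise. So~(\ref{conv}) gives $\rho=\frac34\sum_{v=0}^n4^{-f_v}$, and the formula for $\Pv{G_n}$ follows from~(\ref{value}).

The numbers $\Pv{G_n}$ are pairwise distinct, so their limit
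$$L=\frac{23}{24}-\frac1{16}\sum_{i\geq0}4^{-f_i}$$
is an accumulation point of the values of ${\rm P}_{\rm v}$. For $f_i=i$ we get $L=\frac78$. Given $\eta>0$, choose $N$ with $4^{-N}\leq\eta$, and consider the sequences with $m_i=0$ for $i\leq N$ and $m_i\in\{0,1\}$ for $i>N$. They satisfy $f_i=i$ for $i\leq N$ and $f_i\geq i$ for all $i$, so $L\in[\frac78,\frac78+\eta]$. The map $(m_i)_{i>N}\mapsto L$ is continuous, and it is injective because an expansion in base $4$ with digits $0$ and $1$ is unique. Its image is the required Cantor set.
\end{proof}

\end{document}
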